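# Linear arboricity of dense digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1987, Nakayama and Péroche conjectured that a digraph whose in- and outdegrees are at most $\Delta$ can be decomposed into $\Delta+1$ linear forests. The complete digraphs on three and five vertices are exceptions. We prove the conjecture for all sufficiently large digraphs in which $\Delta$ is linear in the number of vertices, with no assumption on connectivity or expansion. In particular, every large $d$-regular digraph of linear degree has linear arboricity exactly $d+1$.

## 1. Introduction

### 1.1. Background

A *linear forest* is a union of vertex-disjoint paths. The *linear arboricity* $\mathrm{la}(G)$ of a graph $G$ is the least number of linear forests into which its edges can be partitioned. The study of this parameter has been driven by the following conjecture from 1980.

**Conjecture 1.1** (Akiyama, Exoo, and Harary [1]). *Every graph $G$ of maximum degree $\Delta$ satisfies $\mathrm{la}(G)\le\lceil(\Delta+1)/2\rceil$.*

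Alon [2] proved it asymptotically. The error term was later reduced to $O(\sqrt\Delta\log^4\Delta)$ by Lang and Postle [15] and, for $n$-vertex graphs, to $O(\log n)$ by Christoph, Draganić, Girão, Hurley, Michel, and Müyesser [5]. Glock, Kühn, and Osthus [10] and Gao and Shan [8] used Hamilton decompositions to obtain the exact bound for dense graphs with suitable expansion properties. A recent preprint of Chen, Folz, and Shan [4] proves Conjecture 1.1 for all large $\Delta$.

Much less is known for digraphs, where the paths are required to be directed. Write $\Delta^0(G)$ for the largest in- or outdegree of a digraph $G$.

**Conjecture 1.2** (Nakayama and Péroche [18]). *Every digraph $G$ satisfies $\mathrm{la}(G)\le\Delta^0(G)+1$.*

A linear forest on $n$ vertices has fewer than $n$ edges, so no regular digraph can beat this bound. He, Li, Bai, and Sun [11] observed that the complete digraphs on three and five vertices have to be excluded. For larger complete digraphs, Conjecture 1.2 amounts to Tillson's theorem [22] on Hamilton decompositions. It is also known for acyclic digraphs [18] and for digraphs of large directed girth [2], but for few other classes (see [20]).

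Alon proved an asymptotic version, which we will use.

**Theorem 1.3** ([2]; see also [3, Section 5.5]). *For every $\mu>0$ and all sufficiently large $\Delta$, every digraph $G$ with $\Delta^0(G)\le\Delta$ satisfies $\mathrm{la}(G)\le(1+\mu)\Delta$.*

Shi and Hu [21] recently obtained the bound $\Delta+O(\sqrt\Delta\log^4\Delta)$.

For a $d$-regular digraph on $n$ vertices, Conjecture 1.2 implies that the vertices can be partitioned into at most $n/(d+1)$ paths. When $d$ is linear in $n$, this consequence follows from work of Lo, Patel, and Yıldız [16] on cycle partitions.

### 1.2. New results

We prove Conjecture 1.2 for all large digraphs of linear maximum degree.

**Theorem 1.4.** *For every $\alpha>0$ there exists $n_0$ such that every digraph $G$ on $n\ge n_0$ vertices with $\Delta^0(G)\ge\alpha n$ satisfies $\mathrm{la}(G)\le\Delta^0(G)+1$.*

We deduce this from the regular case, where we obtain slightly more.

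**Theorem 1.5.** *For every $\alpha>0$ there exists $n_0$ such that every $d$-regular digraph $G$ on $n\ge n_0$ vertices with $d\ge\alpha n$ can be decomposed into $d+1$ spanning linear forests without isolated vertices. In particular, $\mathrm{la}(G)=d+1$.*

In such a decomposition, each vertex lacks an outedge in exactly one forest and lacks an inedge in exactly one forest. This gives the following.

**Corollary 1.6.** *Every digraph as in Theorem 1.5 can be decomposed into $n$ non-trivial paths so that each vertex is the first vertex of exactly one path and the last vertex of exactly one path.*

Our strategy comes from the work of Girão, Granet, Kühn, and Osthus [9] on the conjectures of Gallai and Hajós. They reserve a sparse random graph $\Gamma$, split most of the other edges into linear forests, and tie the paths of each forest together using $\Gamma$. They then decompose the rest of $\Gamma$ one bipartite pair at a time, with fictive edges standing for the part of a cycle outside the pair.

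The bounds in [9] allow $o(n)$ surplus paths or cycles, whereas we cannot afford a single surplus forest. Two further ingredients make the argument exact. The first is a way of sharing out the exceptional edges and the path endpoints among the forests (Lemma 5.2). The second is a construction in which many forests induce the same fictive edges on a pair. This lets us apply the Hamilton decomposition theorem of Kühn and Osthus [13] to that pair directly.

### 1.3. Organisation of the paper

Section 2 outlines the proof. Section 3 fixes notation and Section 4 collects the tools. Theorems 1.4 and 1.5 are proved in Section 5, and Section 6 discusses what remains open.

## 2. Proof overview of the main theorems

Let $G$ be as in Theorem 1.5. We add one *fictive* outedge and one fictive inedge at each vertex. We then decompose the result into $d+1$ $1$-factors in which every cycle contains a fictive edge. Deleting the fictive edges gives the required forests.

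**Step 1: Partitioning $G$ and reserving $\Gamma$.** We find partitions $A_1,\dots,A_k$ and $B_1,\dots,B_k$ of $V(G)$ such that almost all edges go from some $A_i$ to the corresponding $B_i$. After removing a small vertex set $W$, each of these pairs is a bipartite expander. Let $H$ be the union of these expanders. We cover each pair by a bounded number of small overlapping subpairs, called *boxes*, and reserve a sparse random graph in each box. Their union is $\Gamma$.

**Step 2: Covering the exceptional edges.** We split the edges outside $H$, together with the fictive edges, into $d+1$ small linear forests called *frames*. Each frame leaves equally many vertices free in $A_i$ and in $B_i$.

The tight case is a part which resembles a complete digraph but has at most $d$ vertices. Such a part cannot supply both a first and a last vertex of a path to each of the $d+1$ forests. We deliberately make some forests unbalanced by one there, so that each of them needs only one endpoint in that part.

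**Step 3: Preparing the last forests.** Each box $(P,Q)$ receives $r$ frames, where $r$ is a small linear number. We extend each of them to a $1$-factor minus a perfect matching from $P$ to $Q$. All $r$ extensions join $Q$ to $P$ according to the same bijection $\sigma$.

**Step 4: Covering most of $H$.** Theorem 1.3 splits most of the remaining edges into linear forests. We combine these with the remaining frames and tie up their paths using few edges of $\Gamma$.

**Step 5: Decomposing the leftover.** We redistribute the unused edges so that each box carries an $r$-regular expander. Identifying $P$ with $Q$ through $\sigma$ turns it into a regular robust outexpander. Its Hamilton decomposition supplies the matchings left open in Step 3.

## 3. Notation, definitions, and probabilistic tools

### 3.1. Notation

Digraphs have no loops or parallel edges, but may have cycles of length two. The edge $xy$ has *tail* $x$ and *head* $y$. The *semidegrees* of a vertex are its indegree and its outdegree. A *$1$-factor* is a spanning union of disjoint cycles. Auxiliary edges are always regarded as distinct from the edges of $G$, even when they are parallel to them.

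For possibly overlapping sets $T,S\subseteq V(G)$, we write $G[T,S]$ for the bipartite graph, on disjoint copies of $T$ and $S$, formed by the edges from $T$ to $S$.

We write $a=b\pm c$ for $|a-b|\le c$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$, and hierarchies are chosen from right to left.

### 3.2. Expansion

Let $J$ be a bipartite graph with classes $T,S$ and biadjacency matrix $M$. Write $\mathbf 1$ for the all-ones matrix and $\|\cdot\|$ for the operator norm. For $0<\eta,\nu\le1/2$, we call $J$ an *$(\eta,\nu,\rho)$-expander* if

- all degrees in $T$ are $(1\pm\eta)\rho|S|$ and all degrees in $S$ are $(1\pm\eta)\rho|T|$;
- $\|M-\rho\mathbf 1\|\le(1-\nu)\rho\sqrt{|T||S|}$.

It is *$\xi$-large* if $\rho\ge\xi$ and $\xi n\le|T|,|S|\le n$, where $n$ is the order of the ambient digraph.

An $N$-vertex digraph is a *robust $(\mu,\tau)$-outexpander* if, for every set $Y$ with $\tau N\le|Y|\le(1-\tau)N$, at least $|Y|+\mu N$ vertices have at least $\mu N$ inneighbours in $Y$.

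A digraph is *$\gamma$-linked* if the following holds for all distinct vertices $u,v$. After deleting any set of at most $\gamma n$ other vertices and any set of edges with semidegrees at most $\gamma n$, there is still a path from $u$ to $v$ of length at most $1/\gamma$.

### 3.3. Probabilistic estimates

We use the inequalities of Chebyshev and Chernoff, and the bounded differences inequality (see [17]). Suppose that $f$ is a function of $N$ independent variables and that changing one variable changes $f$ by at most $L$. Then
$$\mathbb P(|f-\mathbb Ef|\ge t)\le2\exp\bigl(-t^2/(8NL^2)\bigr).$$
The same bound holds for a function of a uniformly random permutation of $[N]$ which changes by at most $L$ under a transposition.

## 4. Preliminary results

### 4.1. Expanders

**Proposition 4.1.** *Let $J,J'$ be $(\eta,\nu,\rho)$-expanders on the same classes $T,S$. Let $Y\subseteq T$ and $Z\subseteq S$, and put $y=|Y|/|T|$, $z=|Z|/|S|$, and $w=y+z$.*

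*(i) $e_J(Y,Z)\ge\rho|T||S|\bigl(yz-(1-\nu)\sqrt{y(1-y)z(1-z)}-3\eta\bigr)$.*

*(ii) $e_J(Y,S\setminus Z)+e_{J'}(T\setminus Y,Z)\ge\rho|T||S|\bigl(\nu w(2-w)/2-6\eta\bigr)$.*

*(iii) Suppose that $J$ is $\xi$-large and $\mu\ll\xi,\nu$. Deleting at most $\mu n$ vertices, and adding or deleting at most $\mu n$ edges at each vertex, gives an $(\eta+\sqrt\mu,\nu/2,\rho)$-expander.*

*Proof.* Let $C=M-\rho\mathbf 1$, $f=1_Y-y1_T$, and $g=1_Z-z1_S$. By the degree condition, $1_Y^{\mathsf T}C1_Z=f^{\mathsf T}Cg\pm3\eta\rho|T||S|$. Since $\|f\|^2=y(1-y)|T|$ and $\|g\|^2=z(1-z)|S|$, the norm condition gives (i).

For (ii), apply (i) twice. Then note that $y(1-z)+(1-y)z$ is at least $2\sqrt{y(1-y)z(1-z)}$ and at least $w(2-w)/2$.

For (iii), passing to a submatrix does not increase the norm, and the changed edges form a matrix of norm at most $\mu n$. Degrees and class sizes change by at most $2\mu n$. ∎

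Expansion is inherited by random subgraphs.

**Lemma 4.2.** *Let $1/n\ll\mu\ll\eta,\nu,\xi,p,p',\theta\le1$, and let $J$ be a $\xi$-large $(\eta,\nu,\rho)$-expander on $T,S$. Select each vertex of $T$ with probability $p$ and each vertex of $S$ with probability $p'$. These choices are independent, except that some disjoint pairs in $T\times S$ may each be decided by a common coin. Independently, keep each edge with probability $\theta$ to form $J'$.*

*With probability at least $1-n^{-2}$, the graph $J'[T',S']$ is a $(2\eta,\nu/2,\theta\rho)$-expander whenever $T'\subseteq T$ and $S'\subseteq S$ each differ from the selected sets in at most $\mu n$ vertices.*

*Proof.* Chernoff's inequality controls the sizes of the selected sets and the degrees of all vertices into them. This gives the degree condition.

Let $C=M-\rho\mathbf 1$ and $b=(1-\nu)\rho\sqrt{|T||S|}\ge\xi^2n/2$. Let $C'$ be the selected submatrix of $C$, and fix a large constant integer $t$. The squared singular values of $C$ sum to at most $n^2$, so $\operatorname{tr}(CC^{\mathsf T})^t\le b^{2t-2}n^2$.

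Expand this trace as a sum over closed walks. All but $O(n^{2t-1})$ terms involve $2t$ different coins, and each coin affects $O(n^{2t-1})$ terms. By bounded differences, with probability at least $1-n^{-3}$,
$$\|C'\|^{2t}\le\operatorname{tr}(C'C'^{\mathsf T})^t\le(pp')^tb^{2t-2}n^2+o(n^{2t}).$$
For large enough $t$, this gives $\|C'\|\le(1+\nu/4)\sqrt{pp'}\,b$.

Let $M'$ be the biadjacency matrix of $J'$. The entries of $M'-\theta M$ are independent, bounded, and of mean zero, so its norm is $o(n)$ with probability at least $1-n^{-3}$. Finally, adding $\mu n$ rows and $\mu n$ columns with entries in $[-1,1]$ increases a norm by at most $2\sqrt\mu n$. Together these estimates give the norm condition. ∎

**Lemma 4.3.** *Let $\gamma\ll a,b$. Let $D$ be a digraph on at most $2n$ vertices with semidegrees at least $an$. Suppose that at least $bn^2$ edges leave $Y$ whenever $|Y|,|V(D)\setminus Y|\ge an/2$. Then $D$ is $\gamma$-linked.*

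*Proof.* The permitted deletions destroy at most $bn^2/2$ edges. Let $Y_t$ be the set of vertices reachable from $u$ in at most $t$ steps afterwards, so $|Y_1|\ge an/2$. As long as $|V(D)\setminus Y_t|\ge an/2$, we have $|Y_{t+1}|\ge|Y_t|+bn/4$. Hence, for some $t\le8/b+1$, fewer than $an/2$ vertices lie outside $Y_t$. Some surviving edge then goes from $Y_t$ to $v$. ∎

### 4.2. Hamilton cycles and decompositions

Part (i) below is due to Kühn, Osthus, and Treglown [14, Theorem 16], and part (ii) to Kühn and Osthus [13, Theorem 1.2].

**Theorem 4.4.** *Let $1/N\ll\mu\le\tau\ll a$, and let $D$ be a robust $(\mu,\tau)$-outexpander on $N$ vertices with semidegrees at least $aN$.*

*(i) $D$ has a Hamilton cycle.*

*(ii) If $D$ is regular, then it can be decomposed into Hamilton cycles.*

Given a bipartite graph $J$ on $T,S$ and a bijection $\sigma\colon S\to T$, let $J/\sigma$ be the digraph on $S$ in which $ss'$ is an edge if $s\ne s'$ and $\sigma(s)s'\in E(J)$. Suppose we have disjoint paths from $s$ to $\sigma(s)$ for all $s\in S$. A Hamilton cycle of $J/\sigma$ then corresponds to a perfect matching of $J$ which joins these paths into a single cycle.

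**Corollary 4.5.** *Let $1/N\ll\eta\ll\nu,\rho$. Let $J$ be an $(\eta,\nu,\rho)$-expander with classes $T,S$ of size $N$, and let $\sigma\colon S\to T$ be a bijection. Then $J/\sigma$ has a Hamilton cycle. If $J$ is $r$-regular and has no edge of the form $\sigma(s)s$, then $J/\sigma$ can be decomposed into $r$ Hamilton cycles.*

*Proof.* Choose $\tau$ with $\eta\ll\tau\ll\nu,\rho$, and let $\mu=\rho\nu\tau/10$. Suppose that $Y$ violates robust $(\mu,\tau)$-outexpansion. Then there is a set $Z$ of size $N-|Y|$ in which all but at most $\mu N$ vertices have fewer than $\mu N$ inneighbours in $Y$. Thus $e_J(\sigma(Y),Z)\le3\mu N^2$. But Proposition 4.1(i) gives $e_J(\sigma(Y),Z)\ge\rho\nu\tau N^2/3$, a contradiction. Now apply Theorem 4.4. ∎

### 4.3. Adjusting degrees

**Lemma 4.6.** *Let $1/n\ll\eta\ll\nu,\xi$, and let $J,J'$ be edge-disjoint $\xi$-large $(\eta,\nu,\rho)$-expanders on $T,S$. Let $f\colon T\cup S\to\mathbb Z$ satisfy $|f|\le\eta n$ and $\sum_Tf=\sum_Sf$. By moving edges between $J$ and $J'$, at most $\sqrt\eta n$ at each vertex, we can change the degree of every vertex $v$ in $J$ by exactly $f(v)$.*

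*Proof.* Orient $J$ from $T$ to $S$ and $J'$ from $S$ to $T$. By Proposition 4.1(ii) and Lemma 4.3, the resulting digraph is $\gamma$-linked, where $\eta\ll\gamma\ll\nu,\xi$.

Call $v$ a *source* if $v\in T$ and $f(v)<0$, or if $v\in S$ and $f(v)>0$. Call the other vertices with $f(v)\ne0$ *sinks*. Counted with multiplicity $|f(v)|$, sources and sinks are equally numerous, so they can be arranged into at most $\eta n^2$ source–sink pairs.

Join these pairs one at a time by edge-disjoint directed paths of length at most $1/\gamma$. In doing so, avoid as internal vertices those which are already internal to $\sqrt\eta n/4$ paths. There are at most $4\sqrt\eta n/\gamma\le\gamma n$ such vertices, and at most $\sqrt\eta n$ edges are ever used at any vertex. So all the paths can be found.

Move every edge on these paths to the other graph. A path does not affect the degrees of its internal vertices, and changes the degrees of its ends by one in the required direction. ∎

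### 4.4. Balanced colourings

Let $A_1,\dots,A_k$ and $B_1,\dots,B_k$ be two partitions of a vertex set. For a set $E$ of directed edges, let $\mathrm{net}_i(E)$ be the number of edges of $E$ with tail in $A_i$ minus the number with head in $B_i$. The next lemma is a variant of de Werra's equitable edge-colouring theorem [23].

**Lemma 4.7.** *If $E$ has semidegrees at most $s$, then it can be partitioned into $s$ sets $F$, each with semidegrees at most $1$, such that $|F|\le k\lceil|E|/s\rceil$ and*
$$\lfloor\mathrm{net}_i(E)/s\rfloor\le\mathrm{net}_i(F)\le\lceil\mathrm{net}_i(E)/s\rceil\qquad\text{for all }i.$$

*Proof.* Every integer circulation $f$ is a sum of $s$ integer circulations lying between $\lfloor f/s\rfloor$ and $\lceil f/s\rceil$. Indeed, the integrality theorem for flows gives one such circulation $f_1$. Then $(f-f_1)/(s-1)$ lies between the same bounds, and we continue by induction.

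Apply this to the following circulation, whose nodes are $o$, $a_i$, $b_i$, and two copies $v^+,v^-$ of each vertex $v$.

- For $uv\in E$, the arc $u^+v^-$ carries $1$.
- For $v\in A_i$, the arc $a_iv^+$ carries the outdegree of $v$. For $v\in B_i$, the arc $v^-b_i$ carries its indegree.
- The arc $b_ia_i$ carries the number of edges with tail in $A_i$.
- The arc $ob_i$ carries $\mathrm{net}_i(E)$, which may be negative.

The values of the $s$ summands on the arcs $u^+v^-$ define the required partition. ∎

We will also use the following consequence of Hall's theorem. A bipartite graph with two classes of size $t$ has a perfect matching if every vertex has at most $t/2$ non-neighbours in the other class.

## 5. Proof of the main theorems

Until the proof of Theorem 1.4, let $G$ be a $d$-regular digraph on a set $V$ of $n$ vertices, where $d\ge\alpha n$ and $n$ is sufficiently large.

### 5.1. Partitioning $G$ into expanders

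Given partitions $A_1,\dots,A_k$ and $B_1,\dots,B_k$ of $V$, an ordered pair $xy$ is *internal* if $x\in A_i$ and $y\in B_i$ for some $i$, and *crossing* otherwise. Given also $W\subseteq V$, put
$$X=V\setminus W,\qquad A_i'=A_i\setminus W,\qquad B_i'=B_i\setminus W,\qquad H_i=G[A_i',B_i'].$$
Let $H$ be the digraph on $X$ formed by the edges of all the $H_i$.

The non-empty sets $B_i'\cap A_j'$ are called *cells*. Define a graph on $[k]$ by joining $i$ and $j$ whenever $B_i'\cap A_j'$ is a cell, and call its components *blocks*. For a block $\Lambda$, let
$$X_\Lambda=\bigcup_{i\in\Lambda}A_i'=\bigcup_{i\in\Lambda}B_i'.$$

The following lemma is a spectral version of the robust partitions of Kühn, Lo, Osthus, and Staden [12], which were used for digraphs in [16].

**Lemma 5.1.** *There are constants $1/n\ll\varepsilon\ll\nu\ll\alpha$, partitions as above with $k\le4/\alpha$, and a set $W$ with $|W|\le3\sqrt\varepsilon n$, such that the following hold.*

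*(P1) There are at most $\varepsilon n^2$ crossing edges, and each vertex of $X$ meets at most $\sqrt\varepsilon n$ of them.*

*(P2) Every vertex has at least $d/k$ internal outedges and at least $d/k$ internal inedges. Moreover, $|A_i|,|B_i|\ge d-\sqrt\varepsilon n$ and $\bigl||A_i|-|B_i|\bigr|\le\varepsilon n/\alpha$.*

*(P3) Each $H_i$ is an $(\varepsilon^{1/3},\nu,\rho_i)$-expander, where $\rho_i\ge\alpha/2$ is its density.*

*(P4) Every cell has at least $\nu n$ vertices, and each $H[X_\Lambda]$ is $\gamma$-linked for $\gamma\ll\nu$.*

Here $(\varepsilon,\nu)$ comes from a finite list which depends only on $\alpha$ and on the required separation between the two constants.

*Proof.* Fix $\varepsilon_1\ll\varepsilon_2\ll\dots\ll\varepsilon_{\lfloor4/\alpha\rfloor+1}\ll\alpha$. Consider partitions of the $2n$ vertices of the $d$-regular bipartite graph $G[V,V]$ into parts of size at least $\alpha n/2$. Let $k$ be maximal such that some such partition into $k$ parts has at most $\varepsilon_kn^2$ edges between parts. Choose one with as few such edges as possible, and let $A_i$ and $B_i$ be the two sides of its $i$th part.

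There are only $k^2$ sets $B_i\cap A_j$. So, by the pigeonhole principle, we can choose $\varepsilon_k\le\varepsilon\ll\nu\ll\varepsilon_{k+1}$ such that none of them has size strictly between $\varepsilon n$ and $2\nu n$. Let $W$ consist of the vertices which meet more than $\sqrt\varepsilon n$ crossing edges or lie in a set $B_i\cap A_j$ of size at most $\varepsilon n$. This gives (P1) and the bounds on $|W|$ and on the cells.

By regularity,
$$\mathrm{net}_i(E(G))=d(|A_i|-|B_i|).\tag{5.1}$$
Only crossing edges contribute to the left side, so $\bigl||A_i|-|B_i|\bigr|\le\varepsilon n/\alpha$. Thus both $A_i$ and $B_i$ meet $X$, and (P1) shows that both have size at least $d-\sqrt\varepsilon n$. In particular, any one vertex can be moved to another part without violating the size constraint. Minimality now gives the rest of (P2).

All degrees in $H_i$ lie between $d-4\sqrt\varepsilon n$ and $d$. Let $Y\subseteq V(H_i)$ carry at most half of the degree sum. If $|Y|<\alpha n/2$, then at least $|Y|d/3$ edges of $H_i$ leave $Y$. Otherwise, the maximality of $k$ shows that at least $\varepsilon_{k+1}n^2/2$ edges do. So $H_i$ has conductance at least $\varepsilon_{k+1}/2$.

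By Cheeger's inequality [6], the second singular value of the normalised biadjacency matrix of $H_i$ is at most $1-\varepsilon_{k+1}^2/8$. Up to errors of norm $O(\sqrt\varepsilon/\alpha)$, this matrix is $M/d$ and its leading rank-one term is $\rho_i\mathbf 1/d$. This proves (P3).

For (P4), let $Y\subseteq X_\Lambda$ with $|Y|,|X_\Lambda\setminus Y|\ge\alpha n/4$, and put
$$w_i=\frac{|Y\cap A_i'|}{|A_i'|}+\frac{|Y\cap B_i'|}{|B_i'|}.$$
Suppose that each $i\in\Lambda$ satisfies $w_i\le2\nu^2$ or $w_i\ge2-2\nu^2$. Cells have size at least $\nu n$, so the same alternative holds throughout $\Lambda$. Then $Y$ or $X_\Lambda\setminus Y$ has size at most $2\nu^2n$, a contradiction.

Hence $w_i(2-w_i)/2\ge\nu^2$ for some $i\in\Lambda$. By Proposition 4.1(ii), at least $3\nu^4n^2$ edges of $H$ join $Y$ and $X_\Lambda\setminus Y$. The semidegrees of $H$ are $d\pm4\sqrt\varepsilon n$, so at least $\nu^4n^2$ of these edges leave $Y$. Lemma 4.3 completes the proof. ∎

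We fix this structure for the rest of the section.

### 5.2. Covering the exceptional edges

This subsection carries out Step 2 of the overview. The *excess* of a linear forest $F$ at $i$ is
$$\mathrm{ex}_i(F)=|A_i|-|B_i|-\mathrm{net}_i(F).$$
This is the number of vertices of $A_i$ with no outedge in $F$, minus the number of vertices of $B_i$ with no inedge in $F$. Adding internal edges does not change it.

A *frame* is a linear forest $F$, consisting of edges of $G\setminus H$ and fictive edges, such that

- (F1) $|V(F)|\le\varepsilon^{1/3}n$, and each vertex of $W$ has an inedge and an outedge in $F$;
- (F2) $\mathrm{ex}_i(F)=0$ for all $i$;
- (F3) for every block $\Lambda$, some component of $F$ contains a fictive edge and has an endpoint in $X_\Lambda$.

Frames play a role similar to that of the exceptional systems of Csaba, Kühn, Lo, Osthus, and Treglown [7].

Let $\lambda=\varepsilon^{1/10}$. For $i\ne j$, let $E_{ij}$ be the *class* of edges from $A_i$ to $B_j$, and call it *large* if $|E_{ij}|\ge\lambda n$. A set $Z\subseteq X$ is *light* if $|Z|\le\nu n$ and $Z$ meets at most $\nu|E_{ij}|$ edges of each large class $E_{ij}$.

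**Lemma 5.2.** *Let $Z_1,\dots,Z_m$ be light sets, and let $r\ge\varepsilon^{1/20}n$ be an integer with $m(r+1)\le\nu d$. Then there are $d+1$ frames with the following properties.*

*(a) Their non-fictive edges partition $E(G)\setminus E(H)$.*

*(b) Each vertex is the tail of exactly one fictive edge and the head of exactly one, and these two edges lie in different frames.*

*(c) There are $m$ disjoint batches of $r+1$ frames such that the frames in the $g$th batch avoid $Z_g$.*

*(d) Each vertex of $X$ lies in at most $\varepsilon^{1/3}n$ frames.*

*Proof.* We index the frames by $d+1$ colours. Divide the colours into *groups*: $m$ batches of size $r+1$, and four *main groups* I, II, III, IV of almost equal size. Let $d_g$ be the size of group $g$, and let $s_g=d_g/(d+1)$. Note that $m\le\varepsilon^{-1/20}$.

Let $E^*$ consist of the crossing edges and the edges inside $W$, so $|E^*|\le10\varepsilon n^2$. We colour $E^*$ first, then add the fictive edges, and finally colour the remaining edges at $W$.

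**Step 1: Two random orders.** Give each vertex of $X$ an independent uniform position in $[-1,1]$. Put all vertices of $W$ at position $0$, in a uniformly random order. This defines a linear order on $V$. Take two independent such orders. The *pattern* of an edge records whether it goes forwards or backwards in each of them.

We may assume the following.

- (O1) For each $v\in W$ and each order, at most $(1-1/k)d/2+4\sqrt\varepsilon n$ crossing outedges of $v$ go forwards, and at most this many go backwards. The same holds for inedges.
- (O2) In each large class $E_{ij}$, each of the four patterns occurs $(1/4\pm\lambda)|E_{ij}|$ times.

Property (O1) follows from (P2) and Chernoff's inequality. For (O2), the pattern of a crossing edge is uniform, and it is independent of the pattern of each other crossing edge with at most $12\sqrt\varepsilon n$ exceptions. By Chebyshev's inequality, each of the at most $4k^2$ estimates fails with probability at most $13\sqrt\varepsilon/\lambda^3=13\varepsilon^{1/5}$.

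An edge is *admissible* for I or for II according as it goes forwards or backwards in the first order. Admissibility for III and IV is defined in the same way from the second order. An edge is admissible for the $g$th batch if it goes forwards in the first order and avoids $Z_g$. The edges admissible for any one group contain no directed cycle.

**Step 2: Distributing $E^*$ among the groups.** Put each edge of $E^*$ which is not in a large class into whichever of I and II it is admissible for.

For each large class $E=E_{ij}$, let $\beta_{ij}\in[0,\lambda^2n]$ be a number to be chosen below. The *target* of a group $g$ is $s_g|E|$, except that we add $\beta_{ij}$ to the target of I and subtract it from the target of II. We will assign the edges of $E$ independently to admissible groups so that the expected counts equal the targets.

For a batch $g$, at least $(1/2-2\nu)|E|$ edges are admissible. So we can meet its target by giving each of them the same probability, which is at most $2s_g(1+5\nu)$. The batches use up a probability of at most $3\nu$ for each edge.

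Divide the remaining probability of each edge equally between its two admissible main groups. The resulting expected counts and the targets of the main groups are all $(1/4\pm\nu)|E|$, and they have the same sum. The four patterns link the main groups in the cycle I, III, II, IV, and each pattern occurs at least $|E|/5$ times. We can therefore meet the targets exactly by shifting, for each edge, a probability of at most $20\nu$ between its two main groups.

Every edge of $E$ now goes to an admissible group $g$ with probability at most $2s_g(1+50\nu)$. Let $E^g$ be the set of all edges of $E^*$ assigned to $g$. By (O1) and Chernoff's inequality, with high probability the semidegrees in $E^g$ of each vertex of $W$ are at most
$$s_g(1+50\nu)(1-1/k)d+2k\lambda n\le d_g.$$
Vertices of $X$ have semidegrees at most $\sqrt\varepsilon n\le d_g$. The count of a large class in a group has variance at most $\varepsilon n^2$. Hence, for any choice of the $\beta_{ij}$, there is an outcome in which these degree bounds hold and every count is within $\varepsilon^{1/3}n$ of its target.

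Put $x_{g,i}=d_g(|A_i|-|B_i|)-\mathrm{net}_i(E^g)$. By (5.1) and (P2),
$$|x_{g,i}|\le3k\lambda n<d_g.\tag{5.2}$$

Up to an error of $2k\varepsilon^{1/3}n$, the number $x_{\mathrm I,i}$ equals a quantity which does not depend on the $\beta$'s, plus a signed sum of the $\beta$'s of the large classes involving $i$. If there is such a class and the $\beta$'s are independent and uniform, this expression has absolute value below $2\varepsilon^{1/4}n$ with probability at most $4\varepsilon^{1/20}$. So we can fix the $\beta$'s, before making the assignment, in such a way that
$$|x_{\mathrm I,i}|\ge\varepsilon^{1/4}n\quad\text{whenever some }E_{ij}\text{ or }E_{ji}\text{ is large}.\tag{5.3}$$

**Step 3: Colouring $E^*$.** Apply Lemma 4.7 to each $E^g$ with $s=d_g$. As $E^g$ is acyclic, each colour $c$ receives a linear forest $F_c$, which has at most $\sqrt\varepsilon n$ edges. By (5.2), all excesses lie in $\{-1,0,1\}$, and exactly $|x_{g,i}|$ colours in group $g$ have non-zero excess at $i$.

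Let $n_i^+$, $n_i^-$, and $n_i^0$ be the numbers of colours with excess $1$, $-1$, and $0$ at $i$. By (5.2), $n_i^++n_i^-\le\nu n$. By (5.1),
$$n_i^+-n_i^-=(d+1)(|A_i|-|B_i|)-\mathrm{net}_i(E^*)=|A_i|-|B_i|.$$

**Step 4: Allocating the endpoints.** We create *slots* for the ends of the fictive edges. Give each colour with excess $1$ at $i$ one tail slot at $i$, and each colour with excess $-1$ one head slot. We need $|A_i|$ tail slots and $|B_i|$ head slots at $i$ in total. So it remains to distribute
$$u_i=|A_i|-n_i^+=|B_i|-n_i^-$$
*pairs*, each consisting of a tail slot and a head slot. Observe that
$$2(u_i-n_i^0)=|A_i|+|B_i|-2(d+1)+n_i^++n_i^-.\tag{5.4}$$
In particular, $u_i\ge n_i^0-2\sqrt\varepsilon n$ by (P2).

We claim that $u_i\ge n_i^0$ if $\{i\}$ is a block. This is clear from (5.4) if $|A_i|,|B_i|\ge d+1$. Suppose that $|B_i|\le d$; the other case is symmetric. As $G$ has no loops, each vertex of $A_i'=B_i'$ has at most $d-1$ outneighbours in $B_i$, and so it has a crossing outedge. Hence some $E_{ij}$ is large. Now (5.3) gives $n_i^++n_i^-\ge\varepsilon^{1/4}n$, and the claim follows from (5.4) and (P2).

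Distribute the $u_i$ pairs as evenly as possible among the colours with excess $0$ at $i$. No colour gets more than $3/\alpha$ pairs. At most $2\sqrt\varepsilon n$ colours are left with no slot at $i$, and we can choose these sets of colours to be disjoint for different $i$. Together with the claim, this shows that every colour has a slot in every block.

**Step 5: Adding the fictive edges.** Each vertex of $A_i$ will fill one tail slot at $i$, and each vertex of $B_i$ will fill one head slot at $i$.

We start with $W$. A vertex of $W\cap A_i$ has no outedge in at least $d/k-|W|$ of the forests, and all but at most $2\nu n$ colours have a pair at $i$. Put the vertex into a tail slot of a colour with both properties. Treat head slots in the same way, using different colours for all $2|W|$ choices.

Next, for each $i$ in turn, match $A_i'$ to the remaining tail slots at $i$, and then match $B_i'$ to the remaining head slots. We forbid a vertex $v$ from a colour $c$ if $v$ is already used in $c$, or if $c$ is in the $g$th batch and $v\in Z_g$. Each slot excludes at most $2\nu n$ vertices, and each vertex is excluded from at most $6\nu n/\alpha$ slots. So the matchings exist by Hall's theorem.

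Since $\sum_i\mathrm{ex}_i(F_c)=0$, each colour $c$ has equally many tail and head slots. Join the vertices in its tail slots to those in its head slots by a matching of fictive edges, and add this matching to $F_c$. Each fictive edge has at most one end in $W$, and its ends in $X$ are new to $F_c$. So $F_c$ remains a linear forest, and it now satisfies (F2).

If a vertex of $W$ fills a slot of $c$, then the other slot of that pair is filled from $X$. Hence, in every block, some slot of $c$ is filled from $X$. This gives (F3).

**Step 6: Covering the remaining edges at $W$.** Consider each $w\in W$ in turn. Its uncoloured outedges are its internal edges to $X$, and there are at least $d/(2k)$ of them. As $w$ has exactly one fictive outedge, their number equals the number of colours in which $w$ still has no outedge.

Match these edges to these colours, forbidding $wv$ from $c$ under the same conditions on $v$ as in Step 5. Each edge and each colour has at most $2\nu n$ forbidden partners, so Hall's theorem applies. Do the same for the inedges of $w$.

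The added edges are internal and their ends in $X$ are new. So they create no cycles and preserve (F2) and (F3). Each $F_c$ now has at most $2\sqrt\varepsilon n+3|W|+6k/\alpha$ vertices, and each vertex of $X$ lies in at most $\sqrt\varepsilon n+2|W|+2$ of the $F_c$. Thus (F1) and (a)–(d) hold. ∎

### 5.3. Tying paths together

An *extension* of a frame $F$ is a spanning linear forest $L\supseteq F$ such that

- the edges of $L\setminus F$ are internal pairs, not necessarily edges of $G$, and they avoid $V(F)$;
- every cell contains an isolated vertex of $L$.

Let $T_i(L)$ be the set of vertices of $A_i$ with no outedge in $L$, and let $S_i(L)$ be the set of vertices of $B_i$ with no inedge in $L$. By (F1) and (F2), these are subsets of $X$ of equal size. Call a $1$-factor *good* if each of its cycles contains a fictive edge.

**Lemma 5.3.** *Let $L$ be an extension of a frame. For each $i$, let $J_i$ be an expander on $T_i(L),S_i(L)$ which satisfies the hypotheses of Corollary 4.5. Then there are perfect matchings $M_i\subseteq J_i$ such that $L\cup M_1\cup\dots\cup M_k$ is a good $1$-factor.*

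*Proof.* Start with arbitrary bijections $M_i$ from $T_i(L)$ to $S_i(L)$, allowing loops and non-edges. Together with $L$ they form a $1$-factor.

For $i=1,\dots,k$ in turn, delete $M_i$. The cycles which used it break into paths from $S_i(L)$ to $T_i(L)$. By Corollary 4.5, some perfect matching of $J_i$ joins these paths into one cycle, and we take it as the new $M_i$. This operation only merges vertex sets of cycles. So in the end $T_i(L)\cup S_i(L)$ lies on a single cycle $C_i$ for each $i$. Since $L$ is acyclic, there are no other cycles.

An isolated vertex of $L$ in the cell $B_i'\cap A_j'$ lies on both $C_i$ and $C_j$. Thus $C_i$ depends only on the block containing $i$. By (F3), it contains a fictive edge. ∎

### 5.4. Proof of the main theorems

*Proof of Theorem 1.5.* Apply Lemma 5.1 with enough separation between $\varepsilon$ and $\nu$ to fix further constants
$$1/n\ll\varepsilon\ll p\ll\eta\ll\theta\ll1/K\ll\gamma\ll\nu\ll\alpha,$$
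where $K$ is an integer. Put $m=kK^2$ and $r=\lfloor5\theta d/(3K)\rfloor$.

**Step 1: Choosing the boxes and reserving $\Gamma$.** Fix $i\in[k]$. Order $A_i'$ by independent uniform labels from $[0,1]$, and independently do the same for $B_i'$. Let $N_i=\lfloor5|A_i'|/(3K)\rfloor$.

Cover $A_i'$ by evenly spaced intervals $P_1,\dots,P_K$ of $N_i$ vertices each, and cover $B_i'$ in the same way by $Q_1,\dots,Q_K$. We call these intervals *windows*. Consecutive windows have an *overlap* of at least $N_i/3$ vertices, and non-consecutive windows are disjoint. With high probability, each window and each overlap differs in at most $n^{2/3}$ vertices from the set of vertices whose labels lie in a fixed subinterval of $[0,1]$.

The pairs $(P_a,Q_b)$ are the *boxes* of $H_i$, so there are $m$ boxes in total. For $v\in X$, let $\omega^+(v)$ be the number of boxes $(P,Q)$ with $v\in P$, and let $\omega^-(v)$ be the number with $v\in Q$. Each of these numbers is $K$ or $2K$.

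Each edge of $H_i$ lies in between one and four boxes. Independently for each edge, assign it to each of these boxes with probability $\theta$, and to no box with the remaining probability. Let $\Gamma_g$ be the graph assigned to the box $g$, and let $\Gamma$ be the union of all the $\Gamma_g$.

We need two more kinds of subgraph of $\Gamma$. For an edge $uv$ of $H_i$, let $a(u)$ and $b(v)$ be the indices of the first windows containing $u$ and $v$. Let $\Gamma_i^a$ consist of the edges $uv$ assigned to $(P_a,Q_{b(v)})$. Let $\Gamma_i^0$ consist of the edges $uv$ assigned to $(P_{a(u)},Q_{b(v)})$.

Given the windows, $\Gamma_{(P_a,Q_b)}$, $\Gamma_i^a$, and $\Gamma_i^0$ are $\theta$-random subgraphs of $H_i[P_a,Q_b]$, $H_i[P_a,B_i']$, and $H_i$, respectively. By Lemma 4.2, we may assume the following.

> (†) Each of these graphs is an $(\varepsilon^{1/4},\nu/2,\theta\rho_i)$-expander. This remains true if one of its classes is restricted to an overlap contained in that class.

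In particular,
$$d_\Gamma^\pm(v)=\omega^\pm(v)r\pm\varepsilon^{1/4}n\qquad\text{for all }v\in X.\tag{5.5}$$

We may also assume that every box $(P,Q)$ has $P\ne Q$ and that $P\cup Q$ is light. Indeed, the first property holds with high probability, and $|P\cup Q|\le4n/K$. For a large class $E$, the sum of the $E$-degrees over a window has mean at most $4|E|/K$ and variance at most $2\sqrt\varepsilon n|E|$. So lightness follows from Chebyshev's inequality.

**Step 2: Covering the exceptional edges.** Apply Lemma 5.2 to the $m$ sets $P\cup Q$. Each box receives a batch of $r+1$ frames which avoid it. By (a) and (b), for each $v\in X$,
$$d_H^+(v)\text{ is the number of frames in which }v\text{ has no outedge},\tag{5.6}$$
and similarly for inedges.

We will complete the frames to good $1$-factors, using each edge of $H$ exactly once. Deleting the fictive edges then gives $d+1$ linear forests which decompose $G$. By (b), they have no isolated vertices.

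**Step 3: Preparing the last forests.** We process the frames in the batches one at a time. Let $H'$ denote the set of currently unused edges of $H\setminus\Gamma$. Throughout this step, $H\setminus H'$ has semidegrees at most $4\theta n+m(r+1)\le\gamma n$.

Suppose that $L$ is an extension of a frame with at most $\gamma n/2$ non-isolated vertices. By Proposition 4.1(iii), each $H'[T_j(L),S_j(L)]$ is a $(2\sqrt\gamma,\nu/2,\rho_j)$-expander. So Lemma 5.3 completes $L$ to a good $1$-factor using edges of $H'$. Note that for such an $L$, the condition on cells in the definition of an extension is automatic by (P4).

Consider a box $(P,Q)$ of $H_i$, and let $\Lambda$ be the block containing $i$. Fix a bijection $\sigma\colon Q\to P$ which is the identity on $P\cap Q$.

To the first frame of the batch, add all unused edges of $H$ of the form $\sigma(q)q$, including those in $\Gamma$. These edges are vertex-disjoint, so we obtain an extension, which we complete to a good $1$-factor. From now on, no unused edge has the form $\sigma(q)q$.

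Write $Q=\{q_0,\dots,q_{N_i-1}\}$ with $q_0\notin P$, and let $F$ be one of the other $r$ frames of the batch. For each $t\ge1$, choose a path from $q_t$ to $\sigma(q_t)$ in $H'[X_\Lambda]$ of length at most $1/\gamma$, taking the trivial path if $q_t\in P$. Choose these paths to be disjoint, with interiors avoiding $V(F)\cup P\cup Q$. This can be done greedily by (P4), since the number of vertices involved is at most
$$\varepsilon^{1/3}n+\frac{4n}{K}+\frac{2n}{\gamma K}\le\frac{\gamma n}{2}.$$

Now add the *temporary* edges $\sigma(q_t)q_{t+1}$ for all $t$, with indices modulo $N_i$. These do not count as fictive edges. They form a perfect matching from $P$ to $Q$, and they join the chosen paths into one path from $\sigma(q_0)$ to $q_0$. Together with $F$, this gives an extension, which we complete to a good $1$-factor.

All temporary edges lie on one cycle of this $1$-factor. The rest of that cycle runs from $q_0$ to $\sigma(q_0)$. Hence each of the $r$ $1$-factors has the following property.

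> (‡) Deleting the temporary edges splits one cycle into paths from $q$ to $\sigma(q)$, one for each $q\in Q$, and leaves the other cycles intact.

**Step 4: Covering most of $H$.** This step follows the tying method of [9]; see also [19]. Let $F_1,\dots,F_\ell$ be the frames outside the batches, and let $\mu=\varepsilon^{1/5}$.

By (5.6), the number of unused outedges of $H$ at $v\in X$ is $\omega^+(v)r$ plus the number of $c\in[\ell]$ for which $v$ has no outedge in $F_c$. The analogous statement holds for inedges. By (5.5) and Lemma 5.2(d), all semidegrees of $H'$ are therefore $\ell\pm\mu n$.

By Theorem 1.3, $H'$ can be decomposed into at most $\ell+2\mu n$ linear forests. Keep $\ell$ of them, adding empty forests if necessary. Each vertex of $X$ lacks an outedge in at most $3\mu n$ of these, and lacks an inedge in at most $3\mu n$. Call a forest *short* if more than $\sqrt\mu n$ vertices of $X$ have no outedge in it, and *long* otherwise. There are at most $3\sqrt\mu n$ short forests, and we replace them by empty ones.

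Form $Y_c$ by adding to $V(F_c)$ one new vertex from each cell. By (P4), we can do this so that each vertex is added a bounded number of times. Label the forests $L_1,\dots,L_\ell$ in a uniformly random order, and delete from $L_c$ all edges meeting $Y_c$.

Each vertex of $X$ lies in at most $2\varepsilon^{1/3}n$ of the sets $Y_c$. So, for fixed $v\in X$, the expected number of $c$ for which a neighbour of $v$ in $L_c$ lies in $Y_c$ is at most $4\varepsilon^{1/3}n$. By bounded differences, we may assume that this number is at most $\mu n$ for every $v$. After the deletions, the following hold, as do their analogues for inedges.

- Each vertex of $X$ lacks an outedge in at most $4\sqrt\mu n$ of the $L_c$.
- In each long $L_c$, at most $2\sqrt\mu n$ vertices of $X$ lack an outedge.

We now consider $c=1,\dots,\ell$ in turn. Delete each edge of $L_c$ independently with probability $p$. What remains, together with $F_c$, is an extension $L$ of $F_c$. We complete it using unused edges of the graphs $\Gamma_i^0$.

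To see that this is possible, suppose that the edges of $\Gamma$ used so far have semidegrees at most $3pn$. By (†) and Proposition 4.1(iii), the unused part of $\Gamma_i^0$ is a $(2\sqrt p,\nu/4,\theta\rho_i)$-expander. We claim that, with probability at least $1-n^{-2}$, its restriction to $T_i(L),S_i(L)$ is a $(4\sqrt p,\nu/8,\theta\rho_i)$-expander.

For a short forest, this follows from Proposition 4.1(iii). For a long forest, toss an extra coin for each vertex with no outedge in $L_c$, and another for each vertex with no inedge. Then $T_i(L)$ and $S_i(L)$ each differ in at most $2\sqrt\mu n$ vertices from $p$-random subsets of $A_i'$ and $B_i'$. Each coin decides at most one vertex on each side, so the claim follows from Lemma 4.2. Lemma 5.3 now completes $L$ to a good $1$-factor.

A vertex uses an outedge of $\Gamma$ only if it has no outedge in $L$. By Chernoff's inequality, with high probability this happens at most $4\sqrt\mu n+2pn$ times for every vertex, and likewise for inedges. Step 3 used at most $m$ outedges and $m$ inedges of $\Gamma$ at each vertex. So, with high probability, the bound $3pn$ is never exceeded and all $\ell$ completions succeed. Fix such an outcome.

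**Step 5: Decomposing the leftover.** Let $R$ consist of all edges of $H$ which do not lie in any of our $1$-factors. By (5.6),
$$d_R^\pm(v)=\omega^\pm(v)r\qquad\text{for all }v\in X.\tag{5.7}$$
The semidegrees of $\Gamma\setminus R$ are at most $3pn$. By (5.5) and (5.7), those of $R\setminus\Gamma$ are at most $4pn$.

Keep each edge of $R\cap\Gamma$ in its box, and assign every other edge of $R$ to any box containing it. This partitions $R$ into graphs $R_g$, where $R_g$ differs from $\Gamma_g$ in at most $7pn$ edges at each vertex. We make every $R_g$ $r$-regular in two rounds, treating each $i\in[k]$ separately.

In the first round, consider the *strips* $R^a=\bigcup_bR_{(P_a,Q_b)}$. We want $R^a$ to have degree $Kr$ at each vertex of $P_a$ and degree $\omega^-(v)r/K$ at each $v\in B_i'$. Both sets of targets sum to $KrN_i$.

Let $a<K$, and suppose that the earlier strips are correct. By (5.7), the degrees of $R^a$ on $P_a\setminus P_{a+1}$ are then correct as well. Apply Lemma 4.6 on the classes $P_a\cap P_{a+1}$ and $B_i'$, using the edges of $\Gamma_i^a$ in $R^a$ and the edges of $\Gamma_i^{a+1}$ in $R^{a+1}$. This corrects all remaining degrees of $R^a$. Put each moved edge into any box of its new strip which contains it. Once $R^1,\dots,R^{K-1}$ are correct, so is $R^K$, by (5.7).

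In the second round, fix $a$ and consider $b=1,\dots,K-1$ in turn. If the earlier boxes of the strip carry $r$-regular graphs, then every vertex of $Q_b\setminus Q_{b+1}$ already has degree $r$ in $R_{(P_a,Q_b)}$. Apply Lemma 4.6 to the restrictions of $R_{(P_a,Q_b)}$ and $R_{(P_a,Q_{b+1})}$ to the classes $P_a$ and $Q_b\cap Q_{b+1}$. This makes $R_{(P_a,Q_b)}$ $r$-regular. The graph in the last box of the strip is then automatically $r$-regular.

To justify these applications, of which there are fewer than $m$, fix $p\ll\eta_1\ll\dots\ll\eta_m\ll\eta$. Suppose that before the $t$th application each $R_g$ differs from $\Gamma_g$ in at most $\eta_tn$ edges at each vertex. By (†) and Proposition 4.1(iii), the two graphs involved are $(\eta_t^{1/3},\nu/4,\theta\rho_i)$-expanders, and the required degree changes are at most $\eta_t^{1/3}n$. So Lemma 4.6 applies, and afterwards the same bound holds with $\eta_{t+1}$.

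At the end, each $R_g$ is an $r$-regular $(\eta,\nu/4,\theta\rho_i)$-expander. Let $\sigma$ be the bijection chosen for the box $g$ in Step 3. Since $R_g$ has no edge of the form $\sigma(q)q$, Corollary 4.5 decomposes it into $r$ perfect matchings, each corresponding to a Hamilton cycle of $R_g/\sigma$.

Use these matchings to replace the temporary edges in the $r$ $1$-factors belonging to $g$. By (‡), each replacement turns one cycle into a cycle with the same vertices and the same fictive edges. So all $d+1$ $1$-factors are good, and together they use each edge of $G$ exactly once. ∎

*Proof of Theorem 1.4.* Let $d=\Delta^0(G)\le n-1$. We embed $G$ in a $d$-regular digraph on $2n$ vertices.

Add a disjoint copy of the digraph on $\mathbb Z_n$ with edges from $z$ to $z+j$ for $1\le j\le d$. List its edges in order of $j$ and then of $z$, and delete the first $dn-e(G)$ of them. Any $d$ consecutive edges in the list have distinct tails and distinct heads.

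Divide the deleted edges into consecutive runs of lengths $d-d_G^-(v)$, one for each $v\in V(G)$, and send an edge to $v$ from every tail in its run. Divide them again into runs of lengths $d-d_G^+(v)$, and send an edge from $v$ to every head in its run. The result is a $d$-regular digraph containing $G$.

Apply Theorem 1.5 with $\alpha/2$ in place of $\alpha$, and restrict the forests to $G$. ∎

## 6. Concluding remarks

Our proof does not settle Conjecture 1.2 for sparse digraphs. We use the linear degree both to obtain a bounded number of expanders in Lemma 5.1 and to apply Theorem 4.4.

Theorem 1.4 also leaves two possible values, $\Delta^0(G)$ and $\Delta^0(G)+1$, for the linear arboricity of a large digraph of linear maximum degree. The larger value is forced whenever some non-empty vertex set $U$ spans more than $\Delta^0(G)(|U|-1)$ edges. It would be interesting to characterise the dense digraphs which attain the smaller one.

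## References

[1] J. Akiyama, G. Exoo, and F. Harary. Covering and packing in graphs III: Cyclic and acyclic invariants. *Math. Slovaca* 30 (1980), 405–417.

[2] N. Alon. The linear arboricity of graphs. *Israel J. Math.* 62 (1988), 311–325.

[3] N. Alon and J. Spencer. *The Probabilistic Method*, 4th edition. Wiley, 2016.

[4] G. Chen, F. Folz, and S. Shan. A proof of the linear arboricity conjecture for graphs with large constant maximum degree. arXiv:2612.40224.

[5] M. Christoph, N. Draganić, A. Girão, E. Hurley, L. Michel, and A. Müyesser. New bounds for linear arboricity and related problems. arXiv:2507.20500.

[6] F. Chung. *Spectral Graph Theory*. American Mathematical Society, 1997.

[7] B. Csaba, D. Kühn, A. Lo, D. Osthus, and A. Treglown. Proof of the 1-factorization and Hamilton decomposition conjectures. *Mem. Amer. Math. Soc.* 244 (2016), no. 1154.

[8] Y. Gao and S. Shan. Linear arboricity of robust expanders. arXiv:2405.18494.

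[9] A. Girão, B. Granet, D. Kühn, and D. Osthus. Path and cycle decompositions of dense graphs. arXiv:1911.05501.

[10] S. Glock, D. Kühn, and D. Osthus. Optimal path and cycle decompositions of dense quasirandom graphs. *J. Combin. Theory Ser. B* 118 (2016), 88–108.

[11] W. He, H. Li, Y. Bai, and Q. Sun. Linear arboricity of regular digraphs. *Acta Math. Sin. (Engl. Ser.)* 33 (2017), 501–508.

[12] D. Kühn, A. Lo, D. Osthus, and K. Staden. The robust component structure of dense regular graphs and applications. *Proc. London Math. Soc.* 110 (2015), 19–56.

[13] D. Kühn and D. Osthus. Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments. *Adv. Math.* 237 (2013), 62–146.

[14] D. Kühn, D. Osthus, and A. Treglown. Hamiltonian degree sequences in digraphs. *J. Combin. Theory Ser. B* 100 (2010), 367–380.

[15] R. Lang and L. Postle. An improved bound for the linear arboricity conjecture. *Combinatorica* 43 (2023), 547–569.

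[16] A. Lo, V. Patel, and M. A. Yıldız. Cycle partitions in dense regular digraphs and oriented graphs. *Forum Math. Sigma* 13 (2025).

[17] C. McDiarmid. On the method of bounded differences. In *Surveys in Combinatorics, 1989*, 148–188. Cambridge University Press, 1989.

[18] A. Nakayama and B. Péroche. Linear arboricity of digraphs. *Networks* 17 (1987), 39–53.

[19] D. Osthus and K. Staden. Approximate Hamilton decompositions of robustly expanding regular digraphs. *SIAM J. Discrete Math.* 27 (2013), 1372–1409.

[20] V. Patel and M. A. Yıldız. Path decompositions of oriented graphs. arXiv:2411.06982.

[21] Y. Shi and P. Hu. The list linear arboricity of digraphs. arXiv:2512.20195.

[22] T. W. Tillson. A Hamiltonian decomposition of $K_{2m}^*$, $2m\ge8$. *J. Combin. Theory Ser. B* 29 (1980), 68–74.

[23] D. de Werra. Equitable colorations of graphs. *Rev. Française Informat. Recherche Opérationnelle* 5 (1971), 3–8.
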